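\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathscr H}
\newcommand{\f}{\mathrm f}
\newcommand{\bb}{\mathrm b}
\newcommand{\dGf}{\mathrm d\Gamma_{\mathrm f}}
\newcommand{\dGb}{\mathrm d\Gamma_{\mathrm b}}
\newcommand{\ev}[1]{\bigl\langle #1\bigr\rangle_{\Psi}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}

\newtheorem{Th}{Theorem}
\newtheorem{Hypothesis}{Hypothesis}
\newtheorem{rk}{Remark}
\newtheorem{lem}{Lemma}[section]

\title{Stability of matter for resonant Fermi gases with arbitrary masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
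\maketitle

\begin{center}\textbf{Abstract}\end{center}

We study finitely many species of non-relativistic fermions in three dimensions, with arbitrary masses, where two fermions at the same point may turn into a bosonic molecule. This is the two-channel model of a narrow Feshbach resonance. We remove the ultraviolet cutoff and prove that the energy is bounded from below by a constant times the number of particles. The result covers the Efimov regime, where ordinary point interactions collapse already for three particles. We also obtain a Lieb--Thirring inequality with the optimal exponent $\frac54$, and the existence of the pressure at every temperature and chemical potential.

\section{Introduction}

A many-body Hamiltonian can describe bulk matter only if the energy of $N$ particles is bounded from below by $-CN$. For Coulomb systems this property, called stability of the second kind, was established in \cite{DL67,LT75}. Here we are interested in fermions with resonant interactions of zero range, as they occur in cold atomic gases and in nuclear physics. For ordinary point interactions in three dimensions, even a lower bound at fixed $N$ often fails. Three mutually interacting particles collapse \cite{Th35,MF62}, and so do two identical fermions and a third particle when the mass ratio exceeds $13.607$ \cite{Ef73,CDFMT12}. This is the Efimov regime. The positive results concern two species outside this regime. Moser and Seiringer treated the $N+1$ and $2+2$ systems under conditions on the masses \cite{MS17,MS18}, and Goto \cite{Go26} recently proved stability of the second kind, and the existence of the thermodynamic limit, for two species of equal mass. See also \cite{BCFT23}, where the collapse of three bosons is prevented by a repulsive three-body force.

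Physicists have a standard way to avoid the collapse without adding any repulsion. One keeps track of the molecule responsible for the resonance and lets it couple locally to a pair of fermions \cite{Ka97,Pe04,GR07}. The interaction still has range zero, but the effective range $-2R_*$ no longer vanishes. Nishida \cite{Ni12} argued that a three-component gas of this kind has a many-body ground state, computed its phase diagram, and suggested the same approach for mass ratios above $13.6$. The argument rests on the solution of the three-body problem and on the expectation that the Pauli principle disfavours larger clusters. Mathematically, the model is a Galilean Lee model \cite{LL67}. Schrader \cite{Sc68} removed the cutoff in such a model, with different statistics, at fixed particle number. To our knowledge, no lower bound linear in $N$ has been proved for the two-channel model in the Efimov regime. We prove one for all masses and any number of species.

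The difficulty is that the molecules are bosons, so that their kinetic energy does not stop them from piling up. They interact with the fermions through an exchange force with a Coulomb singularity, which is attractive in some channels. What limits their density is that each molecule is surrounded by virtual fermion pairs, and these obey the Pauli principle.

Our method has three steps. We first complete a square in the fermionic annihilation operator, which absorbs the ultraviolet divergence. Squares of this type, with remainders estimated by anticommutators, were used for weakly interacting and dilute Fermi gases in \cite{CHN24,GHNS25}. We then decompose the square and the exchange force over balls of all radii, in the manner of Fefferman and de la Llave \cite{FL86}. Finally, in each ball we choose between three estimates according to the number of molecules nearby. The operators to be estimated are products of one fermionic and one bosonic field. For one part of them we use the boundedness of smeared fermionic operators, as is done for such products in \cite{AM21} and for the Yukawa interaction in \cite{GJ70}.

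Let us now define the model. There are $q\geq2$ species of fermions and $q'\geq1$ species of molecules, and
\[
\HH=\mathscr F_{\mathrm a}(\mathfrak h_\f)\otimes\mathscr F_{\mathrm s}(\mathfrak h_\bb),\qquad
\mathfrak h_\f=L^2(\R^3;\C^q),\qquad \mathfrak h_\bb=L^2(\R^3;\C^{q'}).
\]
The fermionic operators $a_i,a_i^*$ satisfy the canonical anticommutation relations, the bosonic operators $b_\alpha,b_\alpha^*$ satisfy the canonical commutation relations, and the two families commute. The letter $k$ stands for the momentum of a fermion and $P$ for that of a molecule, both as variables and as one-particle operators. We write $\dGf,\dGb$ for second quantisation and $N_\f,N_\bb$ for the number operators. The conserved particle number is $\cN=N_\f+2N_\bb$, and $\HH_N=\ker(\cN-N)$. The free Hamiltonian is
\[
H_0=\dGf(\kappa k^2)+H_\bb,\qquad H_\bb=\dGb\Bigl(\frac{P^2}{2M}+\nu\Bigr).
\]
Here $\kappa$, $M$ and $\nu$ are diagonal matrices with entries $\kappa_i=1/(2m_i)>0$, $M_\alpha>0$ and $\nu_\alpha\in\R$. The amplitude for the molecule $\alpha$ to dissociate into the fermions $i$ and $j$ is $g^\alpha_{ij}$.

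\begin{Hypothesis}\label{Hg}
The $q\times q$ complex matrices $g^1,\dots,g^{q'}$ are antisymmetric and linearly independent.
\end{Hypothesis}

Linear independence says that no combination of the molecular fields is decoupled from the fermions. The interaction is regularised by a cutoff on the relative momentum of the pair.

\begin{Hypothesis}\label{Hchi}
The function $\chi\in C_0^\infty(\R^3)$ is even, $0\leq\chi\leq1$ and $\chi(0)=1$. For $1\leq\Lambda<\infty$ we put $\chi_\Lambda(k,P)=\chi((k-P/2)/\Lambda)$, and we put $\chi_\infty=1$.
\end{Hypothesis}

The regularised Hamiltonian is
\begin{equation}\label{HL}
H_\Lambda=H_0+V_\Lambda+V_\Lambda^*+c_\Lambda\,\dGb(\Theta),
\end{equation}
where
\[
V_\Lambda=(2\pi)^{-\frac32}\sum_{i<j}\sum_\alpha g^\alpha_{ij}\int\chi_\Lambda(k,P)\,a_i^*(k)a_j^*(P-k)b_\alpha(P)\,dk\,dP,
\]
and the last term in \eqref{HL} cancels the self-energy of a molecule:
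\[
c_\Lambda=(2\pi)^{-3}\int\frac{\chi(k/\Lambda)^2}{k^2}\,dk,\qquad
\Theta_{\alpha\beta}=\sum_{i<j}\frac{\overline{g^\alpha_{ij}}\,g^\beta_{ij}}{\kappa_i+\kappa_j}.
\]
By Hypothesis~\ref{Hg}, $\Theta$ is positive definite. The operator $V_\Lambda$ is bounded on each $\HH_N$, so $H_\Lambda$ is self-adjoint there on the domain of $H_0$. The densities of a normalised $\Psi\in\HH_N$ are
\[
\rho_\f(x)=\sum_i\|a_i(x)\Psi\|^2,\qquad \rho_\bb(x)=\sum_\alpha\|b_\alpha(x)\Psi\|^2,\qquad \rho=\rho_\f+2\rho_\bb.
\]
Our main result is the following.

\begin{Th}\label{Main}
Suppose Hypotheses~\ref{Hg} and~\ref{Hchi}. On each $\HH_N$, the operators $H_\Lambda$ converge in the norm resolvent sense, as $\Lambda\to\infty$, to a self-adjoint operator $H_N$ which is the same for all $\chi$. There are constants $c,C>0$, depending only on $\kappa,M,\nu$ and $g$, such that
\begin{equation}\label{LT}
\langle\Psi,H_N\Psi\rangle\geq-CN+c\int_{\R^3}\rho(x)^{\frac54}\,dx
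\end{equation}
for every $N$ and every normalised $\Psi$ in the form domain of $H_N$.
\end{Th}

For an open set $\Omega\subset\R^3$, let $\HH(\Omega)$ be the subspace in which all fermions and molecules lie in $\Omega$. Restricting the quadratic forms of the $H_N$ to this subspace defines the Dirichlet Hamiltonian $H_\Omega$. For $\Omega=(0,R)^3$ we set
\[
p_R(\beta,\mu)=\frac1{\beta R^3}\log\operatorname{Tr}e^{-\beta(H_\Omega-\mu\cN)},\qquad
p_R(\infty,\mu)=-\frac1{R^3}\inf\sigma(H_\Omega-\mu\cN).
\]

\begin{Th}\label{Thermo}
Under the same hypotheses, $N^{-1}\inf\sigma(H_N)$ has a finite limit as $N\to\infty$. For all $\beta\in(0,\infty]$ and $\mu\in\R$, the limit $p(\beta,\mu)=\lim_{R\to\infty}p_R(\beta,\mu)$ exists and is finite. Moreover,
\[
c\mu^5\leq p(\beta,\mu)\leq C\mu^5\qquad\text{for }\mu\geq\mu_0(\beta),
\]
and the exponent $\frac54$ in \eqref{LT} cannot be replaced by a larger one.
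\end{Th}

\begin{rk}
The model of \cite{Ni12} has $q=q'=3$, $m_i=m$, $M_\alpha=2m$, $g^\alpha_{ij}=(4\pi/(m^2R_*))^{1/2}\epsilon_{\alpha ij}$ and $\nu=-1/(mR_*a)$, where $a$ is the scattering length. By scaling, Theorem~\ref{Main} gives
\[
H_N\geq-\frac{CN}{mR_*^2}\Bigl(1+\max\{R_*/a,0\}\Bigr)
\]
with a universal constant $C$. Because of the three-body collapse, such a bound must diverge as $R_*\to0$. We do not decide for which unequal masses two species remain stable in that limit.
\end{rk}

Section~\ref{SecModel} removes the cutoff and gives a formula for the quadratic form of $H_N$. Sections~\ref{SecMain} and~\ref{SecThermo} contain the proofs of the two theorems. The estimates they rely on are collected in the appendices.

We write $\ev A=\langle\Psi,A\Psi\rangle$, $\jb k=(1+k^2)^{1/2}$, $\hat u(k)=\int e^{-ik\cdot x}u(x)dx$ and $K_\bb=\dGb(P^2)$. Positive constants $c,C$ may change from line to line and never depend on $N$. Those which may depend on $N$ are written $C_N$.

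\section{Definition of the Model without Cutoffs}\label{SecModel}

For a bounded operator $L\colon\mathfrak h_\bb\to\mathfrak h_\f$ and an orthonormal basis $(e_l)$ of $\mathfrak h_\f$, let
\[
T(L)=\sum_l a^*(e_l)\,b(L^*e_l).
\]
This operator is linear in $L$ and turns one molecule into one fermion. Let $S(L)$ be the sum, over all pairs formed by a fermion and a molecule, of the self-adjoint two-body operator
\[
X(L)\colon f_1\otimes f_2\mapsto Lf_2\otimes L^*f_1\qquad\text{on }\mathfrak h_\f\otimes\mathfrak h_\bb.
\]
In terms of matrix elements, $T(L)=\sum L_{lm}a_l^*b_m$ and $S(L)=\sum\overline{L_{l'm'}}L_{lm}\,b_{m'}^*a_l^*a_{l'}b_m$. Normal ordering gives
\begin{equation}\label{TT}
T(L)^*T(L)=\dGb(L^*L)-S(L),\qquad T(L)T(L)^*=\dGf(LL^*)+S(L).
\end{equation}

Define $F_i\colon\C^{q'}\to\C^q$ by $(F_i)_{j\alpha}=g^\alpha_{ij}/(\kappa_i+\kappa_j)$, and for $1\leq\Lambda\leq\infty$ put
\[
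\psi_{i,\Lambda}(k)=(2\pi)^{-\frac32}\,T\bigl(F_ie^{-ik\cdot x}\chi_\Lambda(k,P)\bigr)
=(2\pi)^{-\frac32}\sum_{j,\alpha}(F_i)_{j\alpha}\int\chi_\Lambda(k,P)\,a_j^*(P-k)b_\alpha(P)\,dP.
\]
The summands in $V_\Lambda$ and $\Theta$ are symmetric in $i$ and $j$. Splitting each of them with the weights $\kappa_i/(\kappa_i+\kappa_j)$ and $\kappa_j/(\kappa_i+\kappa_j)$, we find
\begin{equation}\label{split}
V_\Lambda=\sum_i\kappa_i\int a_i^*(k)\psi_{i,\Lambda}(k)\,dk,\qquad \Theta=\sum_i\kappa_iF_i^*F_i.
\end{equation}

We call a function $\omega\colon\R^3\to(0,\infty)$ \emph{admissible} if it is continuous and radial and $\omega(k)-k^2$ is bounded. Then $\omega$ is comparable to $\jb k^2$. Fix such an $\omega$. For $1\leq\Lambda\leq\infty$ define
\begin{align*}
Q_\Lambda[\Psi]&=\sum_i\kappa_i\int\omega(k)\bigl\|\bigl(a_i(k)+\omega(k)^{-1}\psi_{i,\Lambda}(k)\bigr)\Psi\bigr\|^2dk,\\
S_\Lambda&=(2\pi)^{-3}\sum_i\kappa_i\int\omega(k)^{-1}S\bigl(F_ie^{-ik\cdot x}\chi_\Lambda(k,P)\bigr)\,dk.
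\end{align*}
By Lemma~\ref{Exch}, $\ev{S_\Lambda}$ is well defined when $\Psi\in\HH_N$ and $\ev{K_\bb}<\infty$. Let also
\[
e_\Lambda(P)=c_\Lambda-(2\pi)^{-3}\int\frac{\chi_\Lambda(k,P)^2}{\omega(k)}\,dk\quad(\Lambda<\infty),\qquad
e_\infty=(2\pi)^{-3}\int\Bigl(\frac1{k^2}-\frac1{\omega(k)}\Bigr)dk.
\]
On the set of $\Psi\in\HH_N$ with $Q_\Lambda[\Psi]+\ev{K_\bb}<\infty$, consider the form
\begin{equation}\label{form}
h_\Lambda[\Psi]=Q_\Lambda[\Psi]+\ev{H_\bb+S_\Lambda+\dGf\bigl(\kappa(k^2-\omega)\bigr)+\dGb(\Theta e_\Lambda)}.
\end{equation}
For $\Lambda<\infty$, the integral $\int\omega^{-1}\|\psi_{i,\Lambda}\Psi\|^2dk$ is finite by Lemma~\ref{Tbounds}. The domain of $h_\Lambda$ is then the form domain $\mathscr D_N$ of $H_0$ in $\HH_N$. Expanding the square and using \eqref{TT} and \eqref{split} shows that $h_\Lambda$ is the quadratic form of $H_\Lambda$.

The next theorem is the counterpart for our model of the result of \cite{Sc68}. We need it mainly for the explicit description of the limit.

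\begin{Th}\label{Constr}
The form $h_\infty$ is densely defined in $\HH_N$, closed and bounded from below. The associated operator $H_N$ is the norm resolvent limit of $H_\Lambda$ on $\HH_N$. It depends neither on $\chi$ nor on $\omega$.
\end{Th}

\begin{proof}
In this proof the constants may depend on $\omega$ and $\chi$. Since $\chi$ is bounded and Lipschitz,
\begin{equation}\label{chi}
|1-\chi_\Lambda(k,P)|\leq C\bigl(\jb k\jb P/\Lambda\bigr)^{\frac18}.
\end{equation}
Put $\varphi(k,P)=2/(\omega(k)+\omega(P-k))$ and, for $1\leq\Lambda\leq\infty$,
\[
B_\Lambda=(2\pi)^{-\frac32}\sum_{i<j}\sum_\alpha(F_i)_{j\alpha}\int\chi_\Lambda(k,P)\varphi(k,P)\,a_i^*(k)a_j^*(P-k)b_\alpha(P)\,dk\,dP.
\]
On $\HH_N$, the norm of an operator of this form is at most $C_N$ times the supremum over $P$ of the $L^2(dk)$ norm of its kernel. As $\varphi\leq C\jb{k-P/2}^{-2}$, the $B_\Lambda$ are uniformly bounded on $\HH_N$ and $B_\Lambda\to B_\infty$ in norm.

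The operator $B_\Lambda$ commutes with all $a^*$ and all $b$, and $[a_i(k),B_\Lambda]=(2\pi)^{-3/2}T(F_ie^{-ik\cdot x}\chi_\Lambda\varphi)$. Hence, for $\Phi\in\HH_N$ and $\Psi=e^{-B_\Lambda}\Phi$,
\begin{equation}\label{pull}
b_\alpha(P)\Psi=e^{-B_\Lambda}b_\alpha(P)\Phi,\qquad
\bigl(a_i(k)+\omega(k)^{-1}\psi_{i,\Lambda}(k)\bigr)\Psi=e^{-B_\Lambda}\bigl(a_i(k)+D_{i,\Lambda}(k)\bigr)\Phi,
\end{equation}
where $D_{i,\Lambda}(k)=(2\pi)^{-3/2}T(F_ie^{-ik\cdot x}\chi_\Lambda d)$ and
\[
d(k,P)=\frac{\omega(P-k)-\omega(k)}{\omega(k)\bigl(\omega(k)+\omega(P-k)\bigr)},\qquad
|d(k,P)|\leq\frac C{\jb k^2}\min\Bigl\{1,\frac{\jb P}{\jb k}\Bigr\}\leq C\jb k^{-\frac{11}4}\jb P^{\frac34}.
\]
Lemma~\ref{Tbounds}, the bound \eqref{chi} and the integrability of $\jb k^{-13/4}$ give
\begin{equation}\label{Dbound}
\int\omega\|D_{i,\Lambda}\Phi\|^2dk\leq C_N\langle K_\bb+1\rangle_\Phi,\qquad
\int\omega\|(D_{i,\Lambda}-D_{i,\infty})\Phi\|^2dk\leq C_N\Lambda^{-\frac14}\langle K_\bb+1\rangle_\Phi.
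\end{equation}
By \eqref{pull} and \eqref{Dbound}, the quantity $Q_\Lambda[\Psi]+\ev{K_\bb+1}$ is comparable, uniformly in $\Lambda$, to
\[
\|\Phi\|_{\mathscr D_N}^2=\langle\dGf(k^2)+K_\bb+1\rangle_\Phi,
\]
infinite values included. In particular the domain of $h_\Lambda$ is $e^{-B_\Lambda}\mathscr D_N$, which is dense.

By dominated convergence, $e_\Lambda(0)\to e_\infty$. The function $e_\Lambda$ is even, and its second derivatives are $O(\Lambda^{-1})$, because the integral of $\omega^{-1}$ over any ball of radius $C\Lambda$ is $O(\Lambda)$. Thus $\sup_P\jb P^{-2}|e_\Lambda(P)-e_\infty|\to0$. Together with Lemma~\ref{Exch}, this provides $z$ and $\Lambda_0$, depending on $N$, such that
\[
h_\Lambda[\Psi]+z\|\Psi\|^2\geq Q_\Lambda[\Psi]+c\ev{K_\bb+1}\qquad\text{for }\Lambda_0\leq\Lambda\leq\infty.
\]
The forms $\Phi\mapsto(h_\Lambda+z)[e^{-B_\Lambda}\Phi]$ are therefore uniformly bounded and coercive on $\mathscr D_N$, so $h_\infty$ is closed and bounded from below. By \eqref{pull}, \eqref{Dbound}, Lemma~\ref{Exch} and the convergence of $B_\Lambda$ and $e_\Lambda$, the operators $G_\Lambda\colon\mathscr D_N\to\mathscr D_N^*$ representing these forms converge in norm to $G_\infty$. Consequently
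\[
(H_\Lambda+z)^{-1}=e^{-B_\Lambda}G_\Lambda^{-1}\bigl(e^{-B_\Lambda}\bigr)^*\longrightarrow e^{-B_\infty}G_\infty^{-1}\bigl(e^{-B_\infty}\bigr)^*=(H_N+z)^{-1}
\]
in norm. Finally, $H_\Lambda$ does not involve $\omega$, and $h_\infty$ does not involve $\chi$.
\end{proof}

From now on we write $h$, $Q$ and $\psi_i$ for $h_\infty$, $Q_\infty$ and $\psi_{i,\infty}$.

\section{Proof of Theorem~\ref{Main}}\label{SecMain}

It remains to prove \eqref{LT}. We use the local operators $n_y$, $n^\f$, $n^\bb$, $\cJ_r$, $\cP_\ell$ and $\cU$ defined in Appendix~\ref{AppA}, and the three lemmas of Appendix~\ref{AppB}. Fix
\[
\sigma=\frac1{1200},\qquad s=1-\frac\sigma2,\qquad K_\f=\dGf(|k|^s),
\]
and let $\Psi\in\HH_N$ be a normalised vector in the domain of $h$.

\medskip\noindent\emph{Step 1: Decomposition over balls.}
Choose real radial functions $u,v\in C_0^\infty(\R^3)$, supported in the unit ball, such that
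\[
\int u=0,\qquad\int_0^\infty|\hat u(tk)|^2\,t\,dt=\frac1{k^2},\qquad v\geq0,\qquad\int v=1.
\]
By scaling, the second condition is only a normalisation of $u$. Define $\omega$ by
\[
\frac1{\omega(k)}=|\hat v(k)|^2+\int_0^1|\hat u(tk)|^2\,t\,dt.
\]
The right-hand side is positive, since $\hat v(0)=1$ and $\hat u$ is radial, analytic and non-zero. It equals $k^{-2}+O(|k|^{-4})$ at infinity. Hence $\omega$ is admissible, and we use it in \eqref{form}.

The square $Q$ controls a fractional kinetic energy of the fermions. Indeed, Lemma~\ref{Tbounds} gives $\|\psi_i(k)\Psi\|^2\leq CN$ for every $k$. Since $|k|^s\leq C\omega(k)$ and $\int|k|^s\omega(k)^{-2}dk<\infty$, the triangle inequality yields
\begin{equation}\label{frac}
\ev{K_\f}\leq C\bigl(Q[\Psi]+N\bigr).
\end{equation}

For $0<t\leq1$ and $y\in\R^3$ set
\begin{equation}\label{LA}
u_{t,y}(x)=t^{-3}u\Bigl(\frac{x-y}t\Bigr),\qquad L_i=F_iu_{t,y},\qquad A_i=a_i\bigl(\omega(-i\nabla)u_{t,y}\bigr),
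\end{equation}
where $L_i$ acts by multiplication. Then $\|L_i\|^2\leq Ct^{-6}$ and $\|A_i\|^2=(2\pi)^{-3}\int\omega(k)^2|\hat u(tk)|^2dk\leq Ct^{-7}$. Plancherel's theorem gives
\begin{align*}
\int\bigl\|(A_i+T(L_i))\Psi\bigr\|^2dy&=\int|\hat u(tk)|^2\bigl\|(\omega(k)a_i(k)+\psi_i(k))\Psi\bigr\|^2dk,\\
\int\ev{S(L_i)}\,dy&=(2\pi)^{-3}\int|\hat u(tk)|^2\ev{S(F_ie^{-ik\cdot x})}\,dk,
\end{align*}
and the same holds with $v$ in place of $u$. We integrate these identities against $t\,dt$, which is allowed by Lemma~\ref{Exch}. Let $t_0\in(0,\frac14]$, to be chosen below. For $t>t_0$, and for the term with $v$, we discard the square and use $S(L)\geq-\dGf(LL^*)$, which follows from \eqref{TT}. Keeping half of $Q$ aside, we obtain
\begin{equation}\label{dec}
h[\Psi]\geq\frac12Q[\Psi]+c_0\ev{K_\bb}+\int_0^{t_0}\!\!\int Z(t,y)\,dy\;t\,dt-\frac C{t_0}N,
\end{equation}
where $c_0=\min_\alpha(2M_\alpha)^{-1}$ and
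\[
Z(t,y)=\sum_i\kappa_i\Bigl(\frac12\bigl\|(A_i+T(L_i))\Psi\bigr\|^2+\ev{S(L_i)}\Bigr).
\]

\medskip\noindent\emph{Step 2: Three regimes.}
Fix $t\leq t_0$ and $y$, and recall that $n_y$ counts the molecules within distance $1$ of $y$. With a parameter $\lambda\geq2$, write $1=E_1+E_2+E_3$, where
\[
E_1=\one(n_y\geq\lambda t^{-4}),\qquad E_2=\one\bigl(t^{-\frac1{40}}\leq n_y<\lambda t^{-4}\bigr),\qquad E_3=\one\bigl(n_y<t^{-\frac1{40}}\bigr).
\]
These projections commute with $S(L_i)$ and with all the operators on the right-hand sides of Lemmas~\ref{Mid} and~\ref{Sparse}. We estimate:
\begin{itemize}
\item the square together with $S(L_i)E_1$ by Lemma~\ref{Dense}, with $\tau=\lambda t^{-4}$;
\item $S(L_i)E_2$ by Lemma~\ref{Mid}, with $r=r_2=t^{1-\sigma}$, $\ell=\ell_2=t^{1+\sigma}$ and $\delta=t^{1-6\sigma}$;
\item $S(L_i)E_3$ by Lemma~\ref{Sparse}, with $r=r_3=t^{3/5}$ and $\ell=\ell_3=t^{21/20}$.
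\end{itemize}
Since $\sum_i\kappa_iL_i^*L_i=\Theta u_{t,y}^2\geq cu_{t,y}^2$, the outcome is
\begin{equation}\label{Zlow}
Z(t,y)\geq c\ev{\dGb(u_{t,y}^2)E_1}-C_1\ev{\cE_0+\cE_1},
\end{equation}
with the non-negative error terms
\begin{align*}
\cE_0&=t^{-7}\,\one\bigl(n_y\geq\tfrac\lambda2t^{-4}\bigr)+t^{-5-6\sigma}\,n^\bb E_2,\\
\cE_1&=t^{-7+3\sigma}\cJ_{r_2}+t^{-6}\cP_{\ell_2}+t^{-3+3\sigma}\cU
+t^{-\frac{24}5-\frac1{40}}n^\f+t^{-6-\frac3{20}}\cJ_{r_3}+t^{-6-\frac1{40}}\cP_{\ell_3}.
\end{align*}
Here $c$ and $C_1$ do not depend on $\lambda$ or $t_0$. The same is true of the constants below, until these two parameters are fixed.

\medskip\noindent\emph{Step 3: Integration over the balls.}
By Lemma~\ref{Local}, term by term,
\begin{align*}
t\int\cE_1\,dy\leq C\Bigl(&t^{-1+\sigma}K_\bb+t^{-2+(1+\sigma)s}K_\f+t^{-2+s+3\sigma}K_\f\\
&+t^{-\frac{33}{40}}N_\f+t^{-\frac{19}{20}}K_\bb+t^{-2-\frac1{40}+\frac{21}{20}s}K_\f\Bigr).
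\end{align*}
All six exponents are at least $-1+\sigma/4$. Using \eqref{frac}, we get
\begin{equation}\label{E1}
\int_0^{t_0}\!\!\int\ev{\cE_1}\,dy\;t\,dt\leq Ct_0^{\sigma/4}\bigl(Q[\Psi]+\ev{K_\bb}+N\bigr).
\end{equation}

The remaining terms in \eqref{Zlow} are functions of the positions $x_1,x_2,\dots$ of the molecules. Let $n_m^-$ and $n_m^+$ be the numbers of molecules within distance $\frac12$ and $2$ of $x_m$, respectively, counting $x_m$ itself. Tile $\R^3$ by cubes $\Delta$ of side $\frac14$, let $n_\Delta$ be the number of molecules in $\Delta$, and set
\[
W=\sum_\Delta n_\Delta^{5/4}.
\]
The cubes have diameter less than $\frac12$, and each lies within distance $2$ of a bounded number of others. Hence
\[
W\leq\sum_m(n_m^-)^{\frac14}\leq\sum_m(n_m^+)^{\frac14}\leq CW.
\]
If $|x_m-y|\leq t$, then $n_y\geq n_m^-$. If $|x_m-y|\leq1$, then $n_y\leq n_m^+$. The first observation gives
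\begin{equation}\label{gain}
\int_0^{t_0}\!\!\int\dGb(u_{t,y}^2)E_1\,dy\;t\,dt\geq\|u\|_2^2\sum_m\int_0^{t_0}\one(n_m^-\geq\lambda t^{-4})\,\frac{dt}{t^2}
\geq\|u\|_2^2\Bigl(\lambda^{-\frac14}W-\frac{N_\bb}{t_0}\Bigr).
\end{equation}
The second gives $\int n_y^{5/4}dy\leq CW$. Since $40\cdot6\sigma=\frac15$, it also gives, for every $\varepsilon>0$,
\begin{align}
\int_0^{t_0}\!\!\int\cE_0\,dy\;t\,dt&\leq C\lambda^{-\frac54}\int n_y^{5/4}dy+C\sum_m\int_0^1t^{-1-6\sigma}\,\one\bigl(n_m^+\geq t^{-\frac1{40}}\bigr)\,dt\nonumber\\
&\leq C\lambda^{-\frac54}W+C\sum_m(n_m^+)^{\frac15}\leq\bigl(C\lambda^{-\frac54}+\varepsilon\bigr)W+C_\varepsilon N_\bb.\label{E0}
\end{align}
We now fix $\lambda$ large and then $\varepsilon$ small, so that the coefficient of $W$ resulting from \eqref{Zlow}, \eqref{gain} and \eqref{E0} is positive. We fix $t_0$ so small that \eqref{E1}, multiplied by $C_1$, uses at most half of the first two terms in \eqref{dec}. With \eqref{frac}, this proves that there is a constant $C_2\geq1$ such that
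\begin{equation}\label{super}
Q[\Psi]+\ev{K_\f+K_\bb+W}+N\leq C\bigl(h[\Psi]+C_2N\bigr).
\end{equation}
In particular $H_N\geq-C_2N$.

\medskip\noindent\emph{Step 4: The density.}
For the fermions we use the inequality of Daubechies \cite{Da83}, in the form
\[
\int\rho_\f^{5/4}\leq C\ev{\dGf(|k|^{3/4})},
\]
which holds in every fermionic state with a constant depending only on $q$. Its right-hand side is bounded by \eqref{super}, as $s>\frac34$.

For the molecules we integrate over scales, as in \cite{Ru11}. Let $\eta_t=t^3u_{t,0}^2/\|u\|_2^2$. This is a probability density supported in the ball of radius $t$. The function
\[
\widetilde Z(t,y)=Z(t,y)+C_1\ev{\cE_0+\cE_1}
\]
is non-negative by \eqref{Zlow}. By Lemma~\ref{Dense} with $\tau=0$, it is also at least $ct^{-3}(\eta_t*\rho_\bb)(y)-Ct^{-7}$. Its integral is controlled by \eqref{dec}, \eqref{E1}, \eqref{E0} and \eqref{super}. Thus, for some $C_3$,
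\begin{equation}\label{layer}
\int_0^{t_0}\!\!\int\bigl((\eta_t*\rho_\bb)(y)-C_3t^{-4}\bigr)_+\,dy\,\frac{dt}{t^2}\leq C\bigl(h[\Psi]+C_2N\bigr).
\end{equation}
We have $\frac12\rho_\bb\leq\eta_t*\rho_\bb+\gamma_t$, where
\[
\gamma_t(y)=\sum_\alpha\int\eta_t(z)\bigl\|(b_\alpha(y)-b_\alpha(y-z))\Psi\bigr\|^2dz,\qquad\int\gamma_t(y)\,dy\leq t^2\ev{K_\bb}.
\]
So \eqref{layer} remains true with $\frac12\rho_\bb$ in place of $\eta_t*\rho_\bb$. The positive part is then at least $\frac14\rho_\bb(y)$ whenever $t^{-4}\leq\rho_\bb(y)/(4C_3)$. Performing the $t$-integration, we arrive at
\[
\frac14\int\rho_\bb\Bigl(\bigl(\rho_\bb/(4C_3)\bigr)^{\frac14}-t_0^{-1}\Bigr)dy\leq C\bigl(h[\Psi]+C_2N\bigr).
\]
Adding the bound on $\rho_\f$ and using \eqref{super} once more, we conclude that
\begin{equation}\label{final}
\ev{K_\f+K_\bb}+N+\int\rho^{\frac54}\leq C\bigl(h[\Psi]+C_2N\bigr).
\end{equation}
This implies \eqref{LT}.\qed

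\section{Proof of Theorem~\ref{Thermo}}\label{SecThermo}

For $\Lambda<\infty$, the bottom of the spectrum of $H_\Lambda$ on $\HH_N$ is subadditive in $N$. To see this, take the product of two compactly supported trial states and translate one of them to infinity. Subadditivity survives the norm resolvent limit. Hence $N^{-1}\inf\sigma(H_N)$ converges, and the limit is finite by Theorem~\ref{Main}.

For the other claims we use the admissible functions $\omega=k^2+K^2$ with $K\geq1$. Then $e_\infty=K/(4\pi)$. With $Y(x)=e^{-K|x|}/(4\pi|x|)$, the square reads
\begin{equation}\label{Qx}
Q[\Psi]=\sum_i\kappa_i\int\bigl(\|\nabla\Xi_i(x)\|^2+K^2\|\Xi_i(x)\|^2\bigr)dx,\qquad
\Xi_i(x)=\bigl(a_i(x)+T(F_iY(x-\cdot))\bigr)\Psi.
\end{equation}
Here Lemma~\ref{Tbounds} defines $x\mapsto T(F_iw(x,\cdot))\Psi$ as a square integrable function for any kernel $w$ with $\sup_{x'}\int|w(x,x')|^2dx<\infty$. For $\theta\in C_0^\infty(\R^3)$ with $0\leq\theta\leq1$, the kernel $w_\theta(x,x')=Y(x-x')(\theta(x')-\theta(x))$ satisfies
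\begin{equation}\label{wth}
\sup_{x'}\int\bigl(|\nabla_xw_\theta|^2+K^2|w_\theta|^2\bigr)dx\leq C_\theta\int(1+K|z|)^2Y(z)^2dz\leq\frac{C_\theta}K.
\end{equation}

\medskip\noindent\emph{Step 1: The Dirichlet Hamiltonian.}
The restriction of $h$ to $\HH_N\cap\HH(\Omega)$ is closed. We check that it is densely defined. Let $\theta$ be supported in $\Omega$, and let $U$ multiply a wave function by $\theta$ in each fermion variable and by $\theta^2$ in each molecule variable. Then $a_i(x)U=\theta(x)Ua_i(x)$, and $T(F_iw)U=UT(F_iw\theta)$ for multiplication operators $w$. Passing from $\Psi$ to $U\Psi$ therefore replaces $\Xi_i(x)$ by
\[
\theta(x)U\Xi_i(x)+UT\bigl(F_iw_\theta(x,\cdot)\bigr)\Psi.
\]
By \eqref{Qx} and \eqref{wth}, $U$ preserves the domain of $h$. As $\theta$ increases to $\one_\Omega$, it converges strongly to the projection onto $\HH(\Omega)$. This proves density.

\medskip\noindent\emph{Step 2: Additivity.}
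Let $\zeta_\varepsilon(k)=|\hat v(\varepsilon k)|^2\in[0,1]$, with $v$ as in Section~\ref{SecMain}, and put
\[
H^{(\varepsilon)}=H_\bb+\dGf(\kappa k^2\zeta_\varepsilon)+\sum_i\kappa_i\int\zeta_\varepsilon\bigl(a_i^*\psi_i+\psi_i^*a_i\bigr)dk+(2\pi)^{-3}\int\frac{\zeta_\varepsilon}{k^2}\,dk\;\dGb(\Theta).
\]
Let $\Psi\in\HH_N$ satisfy $\ev{K_\bb}<\infty$. Expanding the square as in Section~\ref{SecModel}, we see that $\ev{H^{(\varepsilon)}}$ is given by \eqref{form} for $\Lambda=\infty$, with a factor $\zeta_\varepsilon(k)$ inserted in $Q$, $S_\infty$, $e_\infty$ and $k^2-\omega$. By Lemma~\ref{Exch}, dominated convergence and Fatou's lemma, $\ev{H^{(\varepsilon)}}$ tends to $h[\Psi]$ as $\varepsilon\to0$ if $\Psi$ is in the domain of $h$, and to $+\infty$ otherwise.

Each term of $H^{(\varepsilon)}$ is normal ordered and only couples points at distance at most $2\varepsilon$. Suppose that $\Psi_1$ and $\Psi_2$ are normalised, have definite particle numbers, belong to the domain of $h$, and are supported in two sets at positive distance. For small $\varepsilon$, the expectation of $H^{(\varepsilon)}$ in their product state is the sum of the two expectations. So the product belongs to the domain of $h$ and has energy $h[\Psi_1]+h[\Psi_2]$.

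\medskip\noindent\emph{Step 3: The upper bound and the limit.}
Let $\Omega=(0,R)^3$. For a normalised $\Psi\in\HH_N\cap\HH(\Omega)$, H\"older's inequality gives $\int\rho^{5/4}\geq N^{5/4}R^{-3/4}$. By \eqref{final} and Young's inequality,
\[
H_\Omega-\mu\cN\geq c\bigl(\dGf(D)+\dGb(D)\bigr)-C(1+\mu_+)^5R^3,
\]
where $D\geq1$ is the operator on $L^2(\Omega)$ defined by restricting the form of $1+|k|^{3/4}$. The inequalities of Jensen and Bessel give
\[
\operatorname{tr}e^{-c\beta D}\leq(2\pi)^{-3}R^3\int e^{-c\beta(1+|k|^{3/4})}dk.
\]
From the min-max principle and the formulas for the free partition functions, we obtain
\begin{equation}\label{pup}
0\leq p_R(\beta,\mu)\leq C(1+\mu_+)^5+C_\beta
\end{equation}
for all $\beta\in(0,\infty]$. The lower bound comes from the vacuum.

The existence of the limit now follows by the usual argument \cite{Ru69}. A cube of side $R$ contains $\lfloor R/(R'+1)\rfloor^3$ cubes of side $R'$ at mutual distance at least $1$. Products of eigenvectors of the small cubes are orthonormal, and their energies add by Step~2. Peierls' inequality, or the variational principle if $\beta=\infty$, yields
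\begin{equation}\label{tile}
\liminf_{R\to\infty}p_R(\beta,\mu)\geq\Bigl(\frac{R'}{R'+1}\Bigr)^3p_{R'}(\beta,\mu).
\end{equation}
Taking the upper limit as $R'\to\infty$ shows that $p(\beta,\mu)$ exists. It is finite by \eqref{pup}.

\medskip\noindent\emph{Step 4: The lower bound.}
Fix a non-zero $\theta$ as above, supported in $(0,1)^3$, and a unit vector $\xi\in\C^{q'}$. Put
\[
f=K^2\theta^2\xi,\qquad\phi_{ij}(x,x')=K^2(F_i\xi)_j\,\theta(x)Y(x-x')\theta(x').
\]
The kernel $\phi$ is antisymmetric and $\|\phi\|_2^2\leq CK^3$. Let $\Psi$ be the normalised product of the coherent state of the molecules with amplitude $f$ and the BCS state obtained by applying
\[
\exp\Bigl(-\frac12\sum_{i,j}\int\phi_{ij}(x,x')a_i^*(x)a_j^*(x')\,dx\,dx'\Bigr)
\]
to the fermionic vacuum. Then $\Psi\in\HH((0,1)^3)$ and
\[
b_\alpha(x)\Psi=f_\alpha(x)\Psi,\qquad a_i(x)\Psi=-a^*\bigl(\phi_{i\,\cdot}(x,\cdot)\bigr)\Psi.
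\]
Since $\|a^*(w)\|=\|w\|_2$, it follows that
\[
\ev{N_\f}\leq CK^3,\qquad cK^4\leq\ev{N_\bb}\leq CK^4,\qquad\ev{K_\bb}\leq CK^4.
\]
Moreover, $\Xi_i(x)=K^2a^*\bigl(F_i\xi\,w_\theta(x,\cdot)\,\theta\bigr)\Psi$, so that $Q[\Psi]\leq CK^3$ by \eqref{wth}. Finally $\ev{S(L)}=\|a(Lf)\Psi\|^2$. Using $\omega\geq K^2$ and Plancherel's theorem, we get
\[
0\leq\ev{S_\infty}\leq CK^{-2}\|f\|_\infty^2\ev{N_\f}\leq CK^5.
\]
Each of these quantities is a sum of non-negative contributions from the components $\Psi_N\in\HH_N$ of $\Psi$. Therefore every $\Psi_N$ is in the domain of $h$, and by \eqref{form}, for $\mu>0$,
\[
\sum_N\bigl(h[\Psi_N]-\mu N\|\Psi_N\|^2\bigr)\leq CK^5-c\mu K^4.
\]
Taking $K$ to be a small multiple of $\mu$, we find $p_1(\beta,\mu)\geq p_1(\infty,\mu)\geq c\mu^5$ for large $\mu$. Together with \eqref{tile} and \eqref{pup}, this proves the two bounds on $p$.

If \eqref{LT} held with an exponent $\gamma>\frac54$, the argument of Step~3 would give $p(\infty,\mu)\leq C\mu^{\gamma/(\gamma-1)}$ for large $\mu$. This is impossible, because $\gamma/(\gamma-1)<5$.\qed

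\appendix

\section{Auxiliary Estimates}\label{AppA}

We first prove two lemmas on the operators $T(L)$ and $S(L)$. We then introduce the local operators used in Section~\ref{SecMain}.

\begin{lem}\label{Tbounds}
For every bounded $L\colon\mathfrak h_\bb\to\mathfrak h_\f$, we have on $\HH_N$
\[
T(L)^*T(L)\leq\dGb(L^*L)+\dGf(LL^*),\qquad
T(L)^*T(L)\leq\min\{N,\operatorname{rank}L\}\,\dGb(L^*L).
\]
\end{lem}

\begin{proof}
For the first bound, add the two identities in \eqref{TT}. Next, note that $\sum_l\|b(L^*e_l)\Psi\|^2=\ev{\dGb(L^*L)}$. The bound with $N$ follows from
\[
|\langle\Phi,T(L)\Psi\rangle|\leq\sum_l\|a(e_l)\Phi\|\,\|b(L^*e_l)\Psi\|
\]
and the Cauchy--Schwarz inequality. If $L$ has finite rank, choose the basis so that only $\operatorname{rank}L$ terms are non-zero, and use $\|a(e_l)\|=1$ instead.
\end{proof}

\begin{lem}\label{Exch}
Let $\omega$ be admissible, $\Psi\in\HH_N$ and $\ev{K_\bb}<\infty$. For $1\leq\Lambda\leq\infty$,
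\[
\int\omega(k)^{-1}\Bigl|\ev{S\bigl(F_ie^{-ik\cdot x}\chi_\Lambda(k,P)\bigr)}\Bigr|\,dk\leq C_N\ev{\dGb(\jb P^{\frac32})},\qquad
\bigl|\ev{S_\Lambda-S_\infty}\bigr|\leq C_N\Lambda^{-\frac18}\ev{K_\bb+1},
\]
where $C_N$ may depend on $\omega$ and $\chi$. In particular, $S_\Lambda$ is infinitesimally form bounded by $K_\bb$ on $\HH_N$, uniformly in $\Lambda$.
\end{lem}

\begin{proof}
There are at most $N^2$ pairs, so it suffices to consider a single one, with wave function $f\in\mathfrak h_\f\otimes\mathfrak h_\bb$. In momentum space, with $L=F_ie^{-ik\cdot x}\chi_\Lambda(k,P)$,
\[
\langle f,X(L)f\rangle=\int\chi_\Lambda(k,P)\chi_\Lambda(k,P')\bigl\langle f(P-k,P'),X(F_i)f(P'-k,P)\bigr\rangle\,dP\,dP',
\]
where $X(F_i)$ is a fixed matrix on $\C^q\otimes\C^{q'}$. When integrating over $k$, we substitute the total momentum $p=P+P'-k$ and write $f_p(P)=|f(p-P,P)|$. For any $w\geq0$, the inequalities of Young and H\"older give
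\[
\int\frac{w(P)w(P')}{\jb{P+P'-p}^{7/4}}\,dP\,dP'\leq\bigl\|\jb\cdot^{-\frac74}\bigr\|_{\frac95}\|w\|_{\frac{18}{13}}^2
\leq C\bigl\|\jb\cdot^{-\frac34}\bigr\|_{\frac92}^2\bigl\|\jb\cdot^{\frac34}w\bigr\|_2^2.
\]
The first claim follows by taking $w=f_p$ and integrating over $p$. For the second, \eqref{chi} yields
\[
\omega(k)^{-1}\bigl|1-\chi_\Lambda(k,P)\chi_\Lambda(k,P')\bigr|\leq C\Lambda^{-\frac18}\jb k^{-\frac74}\jb P^{\frac18}\jb{P'}^{\frac18},
\]
and we take $w=\jb\cdot^{1/8}f_p$.
\end{proof}

Now fix $y\in\R^3$ and $0<\ell\leq t\leq r\leq1$. Let $\mathscr B_t$, $\mathscr B_r$ and $\mathscr B_1$ be the balls with centre $y$ and the indicated radii, and let $f_{\mathscr B_r}$ be the mean of $f$ over $\mathscr B_r$. On $\mathfrak h_\bb$ define
\[
Jf=\one_{\mathscr B_t}\bigl(f-f_{\mathscr B_r}\bigr).
\]
Cut $\mathscr B_t$ into cells by the cubic grid of mesh $\ell$ with a vertex at $y$. On $\mathfrak h_\f$, let $\Pi$ be the orthogonal projection onto the functions which vanish outside $\mathscr B_t$ and are constant on each cell. Its rank is at most $C(t/\ell)^3$. Put $\Pi^\perp=\one_{\mathscr B_t}-\Pi$. With $u_{t,y}$ from \eqref{LA}, we set
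\[
\begin{aligned}
n_y&=\dGb(\one_{\mathscr B_1}),&\qquad n^\bb&=\dGb(\one_{\mathscr B_t}),&\qquad\cJ_r&=\dGb(J^*J),\\
n^\f&=\dGf(\one_{\mathscr B_t}),&\cP_\ell&=\dGf(\Pi^\perp),&\cU&=\sum_ja_j^*(u_{t,y})a_j(u_{t,y}).
\end{aligned}
\]
These operators are non-negative and commute with $n_y$. Those in the first line commute with those in the second. The second inequality below is a local form of the Pauli principle, of the kind used in \cite{DL67}.

\begin{lem}\label{Local}
We have
\[
\cJ_r\leq n_y,\qquad n^\f\leq C(t/\ell)^3+\cP_\ell,\qquad n^\bb\leq2\cJ_r+2(t/r)^3n_y,
\]
and
\[
\int n^\f\,dy\leq Ct^3N_\f,\qquad\int\cJ_r\,dy\leq Ct^3r^2K_\bb,\qquad\int\cP_\ell\,dy\leq Ct^3\ell^sK_\f,\qquad\int\cU\,dy\leq Ct^sK_\f.
\]
\end{lem}

\begin{proof}
Subtracting the mean is an orthogonal projection in $L^2(\mathscr B_r)$, so $J^*J\leq\one_{\mathscr B_1}$. The second inequality holds because $\dGf(\Pi)\leq\operatorname{rank}\Pi$. The third follows from
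\[
\|\one_{\mathscr B_t}f\|^2\leq2\|Jf\|^2+2|\mathscr B_t|\,|f_{\mathscr B_r}|^2\leq2\|Jf\|^2+2(t/r)^3\|\one_{\mathscr B_1}f\|^2.
\]
The bound on $\int n^\f dy$ is immediate. By Jensen's inequality,
\[
\|Jf\|^2\leq\frac1{|\mathscr B_r|}\int_{\mathscr B_t}\int_{\mathscr B_r}|f(x)-f(x')|^2dx'dx,\qquad
\|\Pi^\perp f\|^2\leq\sum_{\text{cells }I}\frac1{|I|}\int_I\int_I|f(x)-f(x')|^2dx'dx.
\]
Write $x=y+z$ and $x'=y+z'$, so that the domains of $z$ and $z'$ do not depend on $y$. For $0<\gamma\leq2$, Plancherel's theorem gives
\[
\int|f(y+z)-f(y+z')|^2dy\leq C|z-z'|^\gamma\bigl\langle f,(-\Delta)^{\gamma/2}f\bigr\rangle.
\]
We use this with $\gamma=2$ and $|z-z'|\leq2r$ for $\cJ_r$, and with $\gamma=s$ and $|z-z'|\leq\sqrt3\,\ell$ for $\cP_\ell$. Finally $\int\cU\,dy=\dGf(|\hat u(tk)|^2)$, and $|\hat u(k)|^2\leq C|k|^s$ because $\hat u$ is bounded, smooth and vanishes at $0$.
\end{proof}

\section{Local Operator Estimates}\label{AppB}

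In this section $y$ and $t\in(0,1]$ are fixed. We write $L=L_i$ and $A=A_i$ for the operators in \eqref{LA}, and $T=T(L)$. Recall that $L=\one_{\mathscr B_t}L\one_{\mathscr B_t}$, $\|L\|^2\leq Ct^{-6}$ and $\|A\|^2\leq Ct^{-7}$. The three lemmas are designed for large, intermediate and small values of $n_y$, in this order.

\begin{lem}\label{Dense}
Let $\tau\geq0$, $E=\one(n_y\geq\tau)$, $E'=\one(n_y\geq\tau-1)$ and $\ell=t^{21/20}$. Then
\[
\frac12\|(A+T)\Psi\|^2+\ev{S(L)E}\geq\frac14\ev{\dGb(L^*L)E}-Ct^{-7}\ev{E'}-Ct^{-6}\ev{\cP_\ell}.
\]
\end{lem}

\begin{proof}
The operator $T$ lowers $n_y$ by one, so $E'T=TE$, while $A$ commutes with $E'$. Therefore
\[
\frac12\|(A+T)\Psi\|^2\geq\frac12\|AE'\Psi+TE\Psi\|^2\geq\frac14\|TE\Psi\|^2-Ct^{-7}\ev{E'}.
\]
Since $S(L)$ commutes with $E$, the identities \eqref{TT} give
\[
\ev{S(L)E}=\|T^*E\Psi\|^2-\ev{\dGf(LL^*)E},\qquad\|TE\Psi\|^2+\|T^*E\Psi\|^2\geq\ev{\dGb(L^*L)E}.
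\]
It remains to note that, by Lemma~\ref{Local} and $(t/\ell)^3\leq t^{-1}$,
\[
\dGf(LL^*)E\leq Ct^{-6}n^\f E\leq Ct^{-7}E'+Ct^{-6}\cP_\ell.\qedhere
\]
\end{proof}

\begin{lem}\label{Mid}
For $0<\ell\leq t\leq r\leq1$ and $0<\delta\leq1$,
\[
-S(L)\leq C\Bigl(\delta t^{-6}n^\bb+\delta^{-1}t^{-6}(t/\ell)^3\cJ_r+t^{-6}\cP_\ell+r^{-3}\cU\Bigr).
\]
\end{lem}

\begin{proof}
Split $L=L'+L''$, where $L''=\Pi LJ$. As $T$ is linear in $L$,
\[
T^*T\leq(1+\delta)\,T(L')^*T(L')+2\delta^{-1}T(L'')^*T(L'').
\]
We apply the first bound of Lemma~\ref{Tbounds} to $L'$ and the second to $L''$, whose rank is at most $C(t/\ell)^3$. We also use $L'^*L'\leq(1+\delta)L^*L+2\delta^{-1}L''^*L''$. Since $-S(L)=T^*T-\dGb(L^*L)$, this gives
\[
-S(L)\leq3\delta\,\dGb(L^*L)+C\delta^{-1}(t/\ell)^3\,\dGb(L''^*L'')+2\,\dGf(L'L'^*).
\]
Now $L^*L\leq Ct^{-6}\one_{\mathscr B_t}$ and $L''^*L''\leq Ct^{-6}J^*J$, which accounts for the first two terms of the claim. Furthermore,
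\[
L'=\Pi^\perp LJ+L_0,\qquad L_0f=u_{t,y}\,F_if_{\mathscr B_r}.
\]
Since $\|J\|\leq1$ and $L_0L_0^*=|\mathscr B_r|^{-1}F_iF_i^*\otimes|u_{t,y}\rangle\langle u_{t,y}|$, we obtain $\dGf(L'L'^*)\leq Ct^{-6}\cP_\ell+Cr^{-3}\cU$.
\end{proof}

\begin{lem}\label{Sparse}
For $0<\ell\leq t\leq r\leq1$,
\[
-S(L)\leq Ct^{-6}\Bigl((t/r)^3n_y\,n^\f+(t/\ell)^3\cJ_r+n_y\cP_\ell\Bigr).
\]
\end{lem}

\begin{proof}
The two-body operator $X(L)$ has norm at most $\|L\|^2$ and acts only when both particles are in $\mathscr B_t$. Hence $-S(L)\leq Ct^{-6}n^\bb n^\f$. Inequalities between bosonic operators may be multiplied by non-negative fermionic operators, and conversely. Lemma~\ref{Local} thus gives
\[
n^\bb n^\f\leq2(t/r)^3n_y\,n^\f+2\cJ_r\,n^\f,\qquad\cJ_r\,n^\f\leq C(t/\ell)^3\cJ_r+n_y\cP_\ell.\qedhere
\]
\end{proof}

\begin{thebibliography}{CDFMT12}

\bibitem[AM21]{AM21} B.~Alvarez and J.~S.~M\o ller, \emph{Ultraviolet renormalisation of a quantum field toy model I}, arXiv preprint (2021).

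\bibitem[BCFT23]{BCFT23} G.~Basti, C.~Cacciapuoti, D.~Finco and A.~Teta, \emph{Three-body Hamiltonian with regularized zero-range interactions in dimension three}, Ann. Henri Poincar\'e \textbf{24} (2023), 223--276.

\bibitem[CDFMT12]{CDFMT12} M.~Correggi, G.~Dell'Antonio, D.~Finco, A.~Michelangeli and A.~Teta, \emph{Stability for a system of $N$ fermions plus a different particle with zero-range interactions}, Rev. Math. Phys. \textbf{24} (2012), 1250017.

\bibitem[CHN24]{CHN24} M.~R.~Christiansen, C.~Hainzl and P.~T.~Nam, \emph{The correlation energy of the electron gas in the mean-field regime}, arXiv preprint (2024).

\bibitem[Da83]{Da83} I.~Daubechies, \emph{An uncertainty principle for fermions with generalized kinetic energy}, Comm. Math. Phys. \textbf{90} (1983), 511--520.

\bibitem[DL67]{DL67} F.~J.~Dyson and A.~Lenard, \emph{Stability of matter. I, II}, J. Math. Phys. \textbf{8} (1967), 423--434, and \textbf{9} (1968), 698--711.

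\bibitem[Ef73]{Ef73} V.~Efimov, \emph{Energy levels of three resonantly interacting particles}, Nucl. Phys. A \textbf{210} (1973), 157--188.

\bibitem[FL86]{FL86} C.~Fefferman and R.~de la Llave, \emph{Relativistic stability of matter. I}, Rev. Mat. Iberoam. \textbf{2} (1986), 119--213.

\bibitem[GHNS25]{GHNS25} E.~L.~Giacomelli, C.~Hainzl, P.~T.~Nam and R.~Seiringer, \emph{The Huang--Yang conjecture for the low-density Fermi gas}, arXiv preprint (2025).

\bibitem[GJ70]{GJ70} J.~Glimm and A.~Jaffe, \emph{Self-adjointness of the Yukawa$_2$ Hamiltonian}, Ann. Physics \textbf{60} (1970), 321--383.

\bibitem[Go26]{Go26} Y.~Goto, \emph{Stability and thermodynamic limit of $N+M$ fermion systems with point interactions}, arXiv:2612.22150.

\bibitem[GR07]{GR07} V.~Gurarie and L.~Radzihovsky, \emph{Resonantly paired fermionic superfluids}, Ann. Physics \textbf{322} (2007), 2--119.

\bibitem[Ka97]{Ka97} D.~B.~Kaplan, \emph{More effective field theory for non-relativistic scattering}, Nucl. Phys. B \textbf{494} (1997), 471--483.

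\bibitem[LL67]{LL67} J.-M.~L\'evy-Leblond, \emph{Galilean quantum field theories and a ghostless Lee model}, Comm. Math. Phys. \textbf{4} (1967), 157--176.

\bibitem[LT75]{LT75} E.~H.~Lieb and W.~E.~Thirring, \emph{Bound for the kinetic energy of fermions which proves the stability of matter}, Phys. Rev. Lett. \textbf{35} (1975), 687--689.

\bibitem[MF62]{MF62} R.~A.~Minlos and L.~D.~Faddeev, \emph{On the point interaction for a three-particle system in quantum mechanics}, Soviet Phys. Dokl. \textbf{6} (1962), 1072--1074.

\bibitem[MS17]{MS17} T.~Moser and R.~Seiringer, \emph{Stability of a fermionic $N+1$ particle system with point interactions}, Comm. Math. Phys. \textbf{356} (2017), 329--355.

\bibitem[MS18]{MS18} T.~Moser and R.~Seiringer, \emph{Stability of the $2+2$ fermionic system with point interactions}, Math. Phys. Anal. Geom. \textbf{21} (2018), 19.

\bibitem[Ni12]{Ni12} Y.~Nishida, \emph{New type of crossover physics in three-component Fermi gases}, Phys. Rev. Lett. \textbf{109} (2012), 240401.

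\bibitem[Pe04]{Pe04} D.~S.~Petrov, \emph{Three-boson problem near a narrow Feshbach resonance}, Phys. Rev. Lett. \textbf{93} (2004), 143201.

\bibitem[Ru69]{Ru69} D.~Ruelle, \emph{Statistical Mechanics: Rigorous Results}, Benjamin, New York, 1969.

\bibitem[Ru11]{Ru11} M.~Rumin, \emph{Balanced distribution-energy inequalities and related entropy bounds}, Duke Math. J. \textbf{160} (2011), 567--597.

\bibitem[Sc68]{Sc68} R.~Schrader, \emph{On the existence of a local Hamiltonian in the Galilean invariant Lee model}, Comm. Math. Phys. \textbf{10} (1968), 155--178.

\bibitem[Th35]{Th35} L.~H.~Thomas, \emph{The interaction between a neutron and a proton and the structure of H$^3$}, Phys. Rev. \textbf{47} (1935), 903--909.

\end{thebibliography}

\end{document}
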